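\documentclass[12pt,english]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\trdeg}{\mathrm{trdeg}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Split embedding problems over function fields of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D\`ebes and Deschamps conjectured that, for every field $k$, finite split embedding problems over $k(T)$ have regular solutions. For $k=\Qq_p$, patching proves this even for profinite kernels generated by finitely many elements of finite order. We show that this stronger statement is false for $k=\Qq_p(x)$, and we identify the obstruction. A finite Galois extension of $p$-adic function fields admits solutions to all such problems if and only if it comes from a curve. We also prove an analogue over $\Cc$, with larger kernels. No restriction is placed on ramification. The conjecture for finite kernels remains open.
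\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Inverse Galois theory asks which groups occur as Galois groups over a given field and, more precisely, how freely a Galois extension that is already given can be enlarged. The expected answer to both questions is that Hilbert's irreducibility theorem is all one needs, as long as the group extension splits. In geometric form, this is the following conjecture of D\`ebes and Deschamps \cite{DD97}:

\begin{conjecture} \label{conj:DD}
Let $k$ be a field and $L/k(T)$ a finite Galois extension. For every finite group $G$ and every split epimorphism $\alpha : G \rightarrow \Gal(L/k(T))$, there is a Galois extension $E/k(T)$ containing $L$, with $E \cap \overline{k} = L \cap \overline{k}$, whose Galois group can be identified with $G$ so that $\alpha$ becomes the restriction map.
\end{conjecture}

\noindent
Pop \cite{Pop96} proved the conjecture for ample fields $k$, by reduction to complete fields, where covers can be patched. See \cite{HS05} for the related case of the fields $k((x,t))$, and \cite{Deb26} for a recent survey of the area. For arbitrary $k$, Fehm, Legrand and Paran \cite{FLP18} showed that the conclusion holds if $E/k(T)$ is allowed to be non-normal and its automorphism group takes the place of the Galois group.

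A natural next case is that of a function field over an ample field, such as $k=\Qq_p(x)$ or $k=\Cc(x)$. Every finite group is a regular Galois group over such a field, so the only difficulty is to respect the given extension $L$. One may hope that the theory over $\Qq_p$ or $\Cc$ survives the addition of a variable. That theory is not confined to finite groups. Call a profinite group \emph{torsion-generated} if it is topologically generated by finitely many elements of finite order. Over $\Qq_p(T)$, patching solves all split embedding problems with torsion-generated kernel. Over $\Cc(T)$, Riemann's existence theorem solves all those whose kernel has rank at most $2^{\aleph_0}$ \cite{Dou64}.

We show that neither statement survives, and that each of them characterizes the extensions that involve only one variable. Say that a Galois extension of a function field \emph{comes from a curve} if it is the base change of a Galois extension of a subfield of transcendence degree one (see \S\ref{ssec:curve}). We write $*$ for the free product of profinite groups.

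\begin{theorem} \label{thm:padic}
Let $K$ be a function field over $\Qq_p$ and $L/K$ a finite Galois extension with group $\Gamma$. The following are equivalent:
\begin{enumerate}
\item $L/K$ comes from a curve;
\item every split embedding problem $G \rightarrow \Gamma$ with torsion-generated kernel has a solution;
\item the projection $\Gamma * A_5 \rightarrow \Gamma$ has a solution.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{coro:DD}
Let $k$ be a finitely generated extension of $\Qq_p$. The conclusion of Conjecture \ref{conj:DD} holds over $k$ for all profinite $G$ with $\ker(\alpha)$ torsion-generated if and only if $k/\Qq_p$ is finite. For $k=\Qq_p(x)$, it fails for
$$L=k(\sqrt{x},\sqrt{T}), \qquad G=(\Zz/2\Zz)^2 * A_5,$$
even without the condition $E \cap \overline{k} = L \cap \overline{k}$.
\end{corollary}

\noindent
Over $\Qq$, the profinite statement is known to fail because the groups themselves need not be regular Galois groups; see \cite{BF02}. That is not the reason here. By Proposition \ref{prop:patch}, the group $G$ of Corollary \ref{coro:DD} is a regular Galois group over $k$, and the embedding problem becomes solvable over the completion $\Qq_p((x))$ of $k$.

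\begin{theorem} \label{thm:complex}
Let $K$ be a function field over $\Cc$, let $L/K$ be a finite Galois extension with group $\Gamma$, and let $\ell$ be an odd prime. The following are equivalent:
\begin{enumerate}
\item $L/K$ comes from a curve;
\item every embedding problem $G \rightarrow \Gamma$ with kernel of rank at most $2^{\aleph_0}$ has a solution;
\item every split embedding problem $G \rightarrow \Gamma$ whose kernel has exponent $\ell$, nilpotency class $2$ and rank $\aleph_1$ has a solution.
\end{enumerate}
\end{theorem}

These results fall short of deciding Conjecture \ref{conj:DD}. Our embedding problems are inverse limits of finite ones, and we do not exclude that each finite one is solvable. What we prove is that such solutions can never be chosen compatibly; see Remark \ref{rk:finite}.

The substance of both theorems is the implication (3) $\Rightarrow$ (1). In the $p$-adic case it follows from Theorem \ref{thm:main}, which treats general virtually free Galois groups. Its proof combines Fried's branch cycle argument with the Castelnuovo--de Franchis theorem, used as in Catanese's isotropic subspace theorem \cite{Cat91}. The complex case rests on a statement in the spirit of Nori's weak Lefschetz theorem \cite{Nor83}. The idea of recognizing subfields of transcendence degree one by Galois theory is familiar from birational anabelian geometry \cite{BT08, OAI26}.

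\section{Terminology and notation} \label{sec:basics}

All fields have characteristic zero. A \emph{function field} over $k$ is a finitely generated extension $K/k$ of positive transcendence degree. We fix an algebraic closure $\overline{K}$ and let $\overline{k}$ be the algebraic closure of $k$ in it. Subgroups of profinite groups are closed, and homomorphisms are continuous. For ranks and free profinite groups, see \cite[Chapter 17]{FJ08}.

\subsection{Embedding problems}

An \emph{embedding problem} over $K$ is an epimorphism $\alpha : G \rightarrow \Gal(L/K)$, where $G$ is profinite and $L/K$ is finite Galois. It is \emph{split} if $\alpha$ has a homomorphic section. A \emph{solution} is a Galois extension $E/K$ containing $L$, together with an isomorphism $\beta : \Gal(E/K) \rightarrow G$ such that $\alpha \circ \beta$ is the restriction map.

\subsection{Extensions that come from a curve} \label{ssec:curve}

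Let $K$ be a function field over $k$. A Galois extension $M/K$ \emph{comes from a curve} if $M \subseteq K\overline{F}$ for some field $k \subseteq F \subseteq K$ with $\trdeg(F/k)=1$. We always take $F$ algebraically closed in $K$. Then $K$ and $\overline{F}$ are linearly disjoint over $F$. Hence the field $M_0=M \cap \overline{F}$ satisfies $M=KM_0$ and $\Gal(M/K) \cong \Gal(M_0/F)$.

A \emph{curve closure} of $K/k$ is an algebraically closed field $k \subseteq \Phi \subseteq \overline{K}$ with $\trdeg(\Phi/k)=1$. It need not be the algebraic closure of a subfield of $K$.

\begin{lemma} \label{lem:two}
If $\Phi_1 \neq \Phi_2$ are curve closures of $K/k$, then $K\Phi_1 \cap K\Phi_2$ is finite over $K\overline{k}$.
\end{lemma}

\begin{proof}
We may assume $k=\overline{k}$. Pick $t_i \in \Phi_i \setminus k$. Since $\Phi_1 \neq \Phi_2$, the elements $t_1,t_2$ are algebraically independent over $k$. Thus $\Phi_1$ and $\Phi_2$ are linearly disjoint over $k$, and
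$$\Gal(\Phi_1\Phi_2/k(t_1,t_2)) = \Gal(\Phi_1/k(t_1)) \times \Gal(\Phi_2/k(t_2)).$$
The field $K'=K(t_1,t_2)$ is finite over $K$ and finitely generated over $k(t_1,t_2)$. So $\Gal(K'\Phi_1\Phi_2/K')$ is an open subgroup of this product, and it contains a product $U_1 \times U_2$ of open subgroups. Every element of $K'\Phi_1 \cap K'\Phi_2$ is fixed by both $1 \times U_2$ and $U_1 \times 1$.
\end{proof}

\begin{lemma} \label{lem:descent}
Let $M/K$ be a Galois extension with $M\overline{k}/K\overline{k}$ infinite. Suppose $M \subseteq K_1\Phi$ for a finite Galois extension $K_1/K$ and a curve closure $\Phi$. Then $\Phi$ is the algebraic closure of $\Phi \cap K$.
\end{lemma}

\begin{proof}
For $\sigma \in \Gal(\overline{K}/K)$ we have $M \subseteq K_1\Phi \cap K_1\sigma(\Phi)$. Lemma \ref{lem:two}, applied to $K_1$, gives $\sigma(\Phi)=\Phi$. Therefore the minimal polynomial over $K$ of any element of $\Phi$ has its coefficients in $\Phi \cap K$.
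\end{proof}

\subsection{Inertia} \label{ssec:inertia}

Let $D$ be a prime divisor on a smooth model of $K/k$, with function field $\kappa$, and let $E/K$ be Galois. The inertia group of a prime of $E$ above $D$ is a quotient of $\widehat{\Zz}(1)$, and the decomposition group acts on it through the cyclotomic character of $\kappa$. In particular, if $k=\Cc$, the decomposition group centralizes the inertia group. We say that $D$ \emph{splits completely} in $E$ if the decomposition group is trivial.

\section{Two general results about infinite Galois extensions} \label{sec:general}

Each of Propositions \ref{prop:free} and \ref{prop:split} places an infinite extension inside the compositum of its base field with a curve closure. The first serves for Theorem \ref{thm:padic} and the second for Theorem \ref{thm:complex}.

\subsection{Free pro-$\ell$ extensions of $p$-adic function fields}

\begin{proposition} \label{prop:free}
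Let $K$ be a function field over $\Qq_p$ and $\ell$ a prime. Let $E/K$ be a Galois extension, linearly disjoint from $K\overline{\Qq}_p$ over $K$, whose group $\Pi$ is a free pro-$\ell$ group of finite rank at least $3$. Then the maximal abelian subextension $M$ of $E/K$ is contained in $K\Phi$ for some curve closure $\Phi$.
\end{proposition}

We use the Castelnuovo--de Franchis theorem in the following form; see \cite{Cat91} or \cite[Chapter 2]{ABCKT96}. Let $Y$ be a connected smooth projective complex variety, and let $U$ be a space of holomorphic $1$-forms on $Y$ with $\dim U \geq 2$ and $u \wedge u'=0$ for all $u,u' \in U$. Then there is a surjective morphism $f : Y \rightarrow C$ with connected fibers to a smooth projective curve such that $U \subseteq f^*H^0(C,\Omega^1_C)$.

The next lemma is a variant of the isotropic subspace theorem of \cite{Cat91}.

\begin{lemma} \label{lem:iso}
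Let $Y$ be a connected smooth projective complex variety of dimension $n \geq 2$. Let $V \subseteq H^1(Y,\Cc)$ be a subspace of dimension at least $3$ on which the cup product vanishes. Then there is a surjective morphism $f : Y \rightarrow C$ with connected fibers to a smooth projective curve such that $V$ restricts to zero on every smooth fiber of $f$.
\end{lemma}

\begin{proof}
Write each $v \in V$ as $u+\overline{w}$, with $u,w$ holomorphic $1$-forms. Since $\dim V \geq 3$, either the forms $u$ or the forms $w$ fill out a space of dimension at least $2$. After replacing $V$ by $\overline{V}$ if necessary, we may assume that the forms $u$ do. Call their span $U$. For $v=u+\overline{w}$ and $v'=u'+\overline{w}'$ in $V$, the components of $v \cup v'=0$ of types $(2,0)$ and $(1,1)$ give $u \wedge u'=0$ and
\begin{equation} \label{eq:11}
u \wedge \overline{w}' = u' \wedge \overline{w} \quad \text{in } H^2(Y,\Cc).
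\end{equation}
Let $f : Y \rightarrow C$ be the morphism attached to $U$ by the Castelnuovo--de Franchis theorem. Let $Z$ be a smooth fiber of $f$ and $\omega$ a K\"ahler form on $Y$.

Fix $v$, and choose $v'$ with $u' \notin \Cc u$. Write $u=f^*a$ and $u'=f^*a'$. There is a holomorphic $1$-form $c$ on $C$ with $\int_C a \wedge \overline{c}=0$ and $\int_C a' \wedge \overline{c}=1$. Multiply \eqref{eq:11} by $f^*\overline{c} \wedge w \wedge \omega^{n-2}$ and integrate over $Y$. The left side gives $0$, and the right side gives $\pm\int_Z w \wedge \overline{w} \wedge \omega^{n-2}$. This integral vanishes only if $w|_Z=0$. As $u|_Z=0$ as well, we get $v|_Z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
We may assume $\trdeg(K/\Qq_p) \geq 2$. Let $k$ be the algebraic closure of $\Qq_p$ in $K$ and $Y$ a smooth projective model of $K/k$. The proof has three steps.

First, $E$ is unramified over $Y$. Let $I \subseteq \Pi$ be an inertia group above a prime divisor of $Y$ with function field $\kappa$. As $\kappa$ is finitely generated over $\Qq_p$, it contains only finitely many roots of unity. So its $\ell$-adic cyclotomic character takes a value $\lambda \neq 1$. By \S\ref{ssec:inertia}, every $x \in I$ is conjugate in $\Pi$ to $x^\lambda$. The lower central series $(\Pi_j)$ of $\Pi$ has trivial intersection and torsion-free quotients $\Pi_j/\Pi_{j+1}$. If some $x \in I$ lay in $\Pi_j \setminus \Pi_{j+1}$, its class in $\Pi_j/\Pi_{j+1}$ would be killed by $\lambda-1$, which is impossible. Hence $I=1$, and purity of the branch locus proves the claim.

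Next, fix an isomorphism $\overline{\Qq}_p \cong \Cc$ and an embedding $\Qq_\ell \subseteq \Cc$. Regard $\overline{Y}=Y \times_k \overline{\Qq}_p$ as a complex variety. By the first step and linear disjointness, $E$ defines an epimorphism $\pi_1^{\text{\'et}}(\overline{Y}) \rightarrow \Pi$. Therefore
$$V=\mathrm{Hom}(\Pi,\Zz_\ell) \otimes_{\Zz_\ell} \Cc$$
is a subspace of $H^1(\overline{Y},\Cc)$ of dimension at least $3$. Since $\Pi$ is free, $H^2(\Pi,\Zz/\ell^m\Zz)=0$ for all $m$, and so the cup product vanishes on $V$. Let $f : \overline{Y} \rightarrow C$ be given by Lemma \ref{lem:iso}. The group $\Gal(M/K)$ is a free $\Zz_\ell$-module, so the fundamental group of every smooth fiber of $f$ has trivial image in it.

Finally, let $Y' \rightarrow \overline{Y}$ be the connected \'etale cover defined by a subextension of $M/K$ of finite degree $d$. Above a smooth fiber of $f$, it has $d$ connected components. So in the Stein factorization $Y' \rightarrow C' \rightarrow C$, the second map has degree $d$. As $\Cc(C)$ is algebraically closed in $\Cc(\overline{Y})$, a comparison of degrees gives $\Cc(Y')=\Cc(\overline{Y})\,\Cc(C')$. Thus $M \subseteq K\Phi$, where $\Phi$ is the algebraic closure of the function field of $C$.
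\end{proof}

\subsection{Divisors that split in an infinite extension}

\begin{proposition} \label{prop:split}
Let $k_0 \subseteq \Cc$ be an algebraically closed subfield, $Y_0$ a smooth variety over $k_0$ with function field $L_0$, and $M_0/L_0$ an infinite Galois extension. Put $Y=Y_0 \times_{k_0} \Cc$, $L=\Cc(Y)$ and $M=M_0L$. Suppose that some prime divisor $D$ of $Y$ dominates $Y_0$ and splits completely in $M$. Then $M/L$ comes from a curve.
\end{proposition}

\begin{proof}
Put $n=\dim Y$ and $\kappa=\Cc(D)$. The map $D \rightarrow Y_0$ embeds $L_0$ into $\kappa$. A valuation of $M$ above $D$ is trivial on $L_0$, hence on $M_0$, and it has residue field $\kappa$. So the embedding extends to $M_0$. Until the last paragraph, all composita are taken inside $\kappa$. In particular, $L_0\Cc=\kappa$ has transcendence degree $n-1$ over $\Cc$.

Join $k_0$ to a field of definition of $D$ by a finite chain of algebraically closed subfields of $\Cc$, each of transcendence degree one over the previous one. Two consecutive members $k_1 \subseteq k_2$ of the chain satisfy
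$$\trdeg(L_0k_1/k_1)=n, \qquad \trdeg(L_0k_2/k_2)=n-1.$$
By the second equality, $L_0k_2$ and $\Cc$ are algebraically independent over $k_2$. Since $k_2$ is algebraically closed, they are linearly disjoint over $k_2$, and $\kappa/L_0k_2$ is regular (see \cite[\S2.6]{FJ08}). As $M_0$ is algebraic over $L_0$, it follows that $M_0 \subseteq L_0k_2$.

Put $L_1=L_0k_1$ and $M_1=M_0k_1$. By the first equality, these are the fraction fields of $L_0 \otimes_{k_0} k_1$ and $M_0 \otimes_{k_0} k_1$. In particular, $M_1/L_1$ is an infinite Galois extension. Moreover $\trdeg(L_1k_2/k_1)=n$, so $k_2$ is algebraic over $L_1$. Thus $k_2$ is a curve closure of $L_1/k_1$, and $M_1 \subseteq L_1k_2$. Lemma \ref{lem:descent} provides $t \in L_1 \setminus k_1$ with
\begin{equation} \label{eq:t}
M_1 \subseteq L_1\,\overline{k_1(t)}.
\end{equation}

Now embed the fraction fields of $L_0 \otimes_{k_0} k_1$ and $M_0 \otimes_{k_0} k_1$ into $L$ and $M$ in the natural way. Then $t \in L \setminus \Cc$, and \eqref{eq:t} gives $M \subseteq L\,\overline{\Cc(t)}$.
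\end{proof}

\section{Proofs of Theorems \ref{thm:padic} and \ref{thm:complex}} \label{sec:proof}

\subsection{The $p$-adic case}

We derive Theorem \ref{thm:padic} from a more general statement.

\begin{theorem} \label{thm:main}
Let $K$ be a function field over $\Qq_p$ and $E/K$ a Galois extension with group $G$, such that $E \cap \overline{\Qq}_p$ is finite over $\Qq_p$. Suppose that $G$ has an open subgroup which is free profinite of finite rank at least $2$, and that $G$ has no nontrivial finite normal subgroup. Then $E/K$ comes from a curve.
\end{theorem}

For the converse direction we need the following consequence of patching. We claim no novelty for it (compare \cite{Pop96, DD04}), but we prove it in Appendix \ref{app} in the form required here.

\begin{proposition} \label{prop:patch}
Let $F$ be a function field of transcendence degree one over a complete discretely valued field $k$. Then every split embedding problem $G \rightarrow \Gal(L_0/F)$ with torsion-generated kernel has a solution $E_0$ with $E_0 \cap \overline{k}=L_0 \cap \overline{k}$.
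\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:padic}, assuming Theorem \ref{thm:main}]
Suppose (1) holds, and write $L=KL_0$ with $L_0/F$ as in \S\ref{ssec:curve}. Given a problem as in (2), Proposition \ref{prop:patch} provides a solution $E_0$ over $F$. Since $K$ and $\overline{F}$ are linearly disjoint over $F$, the field $KE_0$ is a solution over $K$. This proves (2).

Put $G=\Gamma * A_5$. The kernel $N$ of $G \rightarrow \Gamma$ is generated by the groups $\gamma A_5 \gamma^{-1}$ with $\gamma \in \Gamma$. It is therefore torsion-generated, and (2) implies (3).

Suppose (3) holds, and let $E$ be a solution. We may assume $\Gamma \neq 1$. We check the hypotheses of Theorem \ref{thm:main}. The group $N$ is generated by perfect subgroups, so it has no nontrivial prosolvable quotient. The absolute Galois group of $\Qq_p$ is prosolvable. Hence $E \cap L\overline{\Qq}_p=L$, and $E \cap \overline{\Qq}_p$ is finite over $\Qq_p$.

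Let $N_0$ be the kernel of $G \rightarrow \Gamma \times A_5$. By Bass--Serre theory \cite{Ser80}, $N_0$ is the profinite completion of the fundamental group of the complete bipartite graph on the sets $\Gamma$ and $A_5$. It is thus free of rank $59(|\Gamma|-1)$. The first rational homology of this graph, as a representation of $\Gamma \times A_5$, is the tensor product of the augmentation ideals of $\Qq[\Gamma]$ and $\Qq[A_5]$. A nontrivial element has trace $1$, $1-|\Gamma|$ or $-59$ on it, so the representation is faithful. A finite normal subgroup of $G$ meets the torsion-free group $N_0$ trivially, and hence centralizes it. By faithfulness, such a subgroup lies in $N_0$ and is trivial.

By Theorem \ref{thm:main}, the extension $E/K$ comes from a curve. So does its subextension $L/K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:DD}]
If $k/\Qq_p$ is finite, apply Proposition \ref{prop:patch}. Otherwise choose $x \in k$ which is not a square in $k'=k\overline{\Qq}_p$, for instance a uniformizer along a prime divisor of a smooth model of $k$. Put $K=k(T)$ and $L=K(\sqrt{x},\sqrt{T})$. By Theorem \ref{thm:padic}, it suffices to show that $L/K$ does not come from a curve.

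Suppose $L \subseteq K\overline{F}$ with $F$ as in \S\ref{ssec:curve}. By Kummer theory, $x$ and $T$ lie in $F$ up to squares of $K$. By Tsen's theorem for $F\overline{\Qq}_p$, the quaternion algebra $(x,T)$ then splits over $k'(T)$. So $T$ is a norm from $k'(\sqrt{x})(T)$. This is absurd, since all such norms have even order at $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an open normal subgroup $N_0$ of $G$ which is free of finite rank $r \geq 3$ and whose fixed field contains $E \cap \overline{\Qq}_p$. Fix a prime $\ell$.

Let $U$ be an open normal subgroup of $N_0$. It is free of finite rank at least $3$, and $E$ is linearly disjoint from $E^U\overline{\Qq}_p$ over $E^U$. Let $M_U$ be the maximal abelian pro-$\ell$ subextension of $E/E^U$, and put $A_U=\Gal(M_U/E^U)$. We apply Proposition \ref{prop:free} to the maximal pro-$\ell$ subextension of $E/E^U$. This yields a curve closure $\Phi_U$ with $M_U \subseteq E^U\Phi_U$.

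Put $\Phi=\Phi_{N_0}$. The field $M_{N_0}$ lies in $E^U\Phi \cap E^U\Phi_U$, and $M_{N_0}\overline{\Qq}_p$ is infinite over $K\overline{\Qq}_p$. So $\Phi_U=\Phi$ by Lemma \ref{lem:two}. We have thus shown that
\begin{equation} \label{eq:MU}
M_U \subseteq E^U\Phi \quad \text{for every } U.
\end{equation}
Since $M_{N_0}/K$ is Galois, Lemma \ref{lem:descent} shows that $\Phi=\overline{F}$ for $F=\Phi \cap K$. In particular, $K\Phi/K$ is Galois, and the image $J$ of $\Gal(\overline{K}/K\Phi)$ in $G$ is a normal subgroup. It remains to prove that $J=1$.

An element of $J \cap U$ is the restriction of an automorphism that fixes $E^U\Phi$ pointwise. By \eqref{eq:MU}, it has trivial image in $A_U$. As $[J \cap N_0,U] \subseteq J \cap U$, the group $J \cap N_0$ acts trivially on $A_U$ by conjugation. On the other hand, the cellular chain complex of the Cayley graph of $N_0/U$ gives Gasch\"utz's isomorphism
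$$A_U \otimes_{\Zz_\ell} \Qq_\ell \cong \Qq_\ell \oplus \Qq_\ell[N_0/U]^{r-1}.$$
So $N_0/U$ acts faithfully on $A_U$, and therefore $J \cap N_0 \subseteq U$. As $U$ was arbitrary, $J \cap N_0=1$. Hence $J$ is a finite normal subgroup of $G$, and $J=1$ by hypothesis.
\end{proof}

\begin{remark} \label{rk:finite}
Suppose that $L/K$ is as in Theorem \ref{thm:padic} and does not come from a curve. For each open normal subgroup $U$ of $G=\Gamma * A_5$ contained in $N$, consider the finite split problem $G/U \rightarrow \Gamma$. Theorem \ref{thm:padic} says that these problems have no compatible system of solutions.

It follows that, for every smooth model $X$ of $K$, proper or not, one of them has no solution unramified over $X$. Indeed, $\pi_1^{\text{\'et}}(X)$ has only finitely many open subgroups of each index. So each problem has finitely many such solutions, and an inverse limit of nonempty finite sets is nonempty. By contrast, the construction in Appendix \ref{app} uses one branch locus for all $U$.
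\end{remark}

\begin{remark}
For regular solutions, even constant problems fail. Let $k=\Qq_p(x)$, and let $k'/k$ be a finite Galois extension with group $\Gamma \neq 1$ such that $k'/\Qq_p$ is regular. Suppose that $\Gamma * A_5 \rightarrow \Gal(k'(T)/k(T))$ has a solution $E$ with $E \cap \overline{k}=k'$. We saw above that $E \subseteq k(T)\overline{F}$ for some $F$ as in \S\ref{ssec:curve}. As $E \not\subseteq \overline{k}(T)$, the fields $F$ and $k$ are algebraically independent over $\Qq_p$. By L\"uroth's theorem over $\overline{k}$, the field $k'(T) \cap \overline{F}$ has genus zero. Since $\Gamma$ acts faithfully on it, $\Gamma$ embeds into $\mathrm{PGL}_2(\overline{\Qq}_p)$. This excludes, for example, $\Gamma=(\Zz/2\Zz)^3$.
\end{remark}

\subsection{The complex case}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Suppose (1) holds, and write $L=KL_0$ with $L_0/F$ as in \S\ref{ssec:curve}. The absolute Galois group of $\Cc(t)$ is free of rank $2^{\aleph_0}$ \cite{Dou64}. Hence so is its open subgroup $\Gal(\overline{F}/F)$. Choose a basis converging to $1$. Only finitely many basis elements have nontrivial image in $\Gamma$, and we send them to arbitrary lifts in $G$. We send some of the others bijectively to a generating set of the kernel converging to $1$, and the rest to $1$. This solves the problem over $F$, and hence over $K$. So (2) holds. Clearly (2) implies (3).

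Suppose (3) holds. Let $A=\Ff_\ell[\Gamma]^{\mathbb{N}}$ and $B=A \times \Ff_\ell$. Let $A \rtimes \Gamma$ act on $B$ by
$$a \cdot (z,c)=(z+ca,c), \qquad \gamma \cdot (z,c)=(\gamma z,c) \qquad (a \in A,\ \gamma \in \Gamma).$$
For a set $S$ of cardinality $\aleph_1$, put $N=B^S \rtimes A$ and $G=N \rtimes \Gamma$. The group $N$ has class $2$, exponent $\ell$ and rank $\aleph_1$. Let $E$ be a solution to $G \rightarrow \Gamma$, and let $M$ be the fixed field of $B^S$. Then $\Gal(M/K)=A \rtimes \Gamma$ and $\Gal(M/L)=A$.

Let $Y$ be a smooth projective model of $L$. The field $M$ is generated over $L$ by the $\ell$-th roots of countably many functions. Choose a countable algebraically closed field $k_0 \subseteq \Cc$ over which $Y$ and these functions are defined. This gives $Y_0$, $L_0$ and $M_0$ as in Proposition \ref{prop:split}.

For $s \in S$, let $c_s : N \rightarrow \Ff_\ell$ be the coordinate $c$ on the $s$-th factor $B$. These are uncountably many distinct characters of $\Gal(E/L)$. Only countably many prime divisors of $Y$ are defined over $k_0$, and only finitely many characters of order $\ell$ are unramified outside a given finite set of divisors. So some $c_s$ ramifies along a prime divisor $D$ which is not defined over $k_0$. Such a divisor dominates $Y_0$, and is therefore unramified in $M$.

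Hence an inertia group above $D$ contains an element $x \in B^S$ with $c_s(x) \neq 0$. If an element of $N$ has image $a \in A$, conjugation by it changes the $s$-th coordinate of $x$ by $(c_s(x)a,0)$. The centralizer of $x$ in $N$ is thus $B^S$. By \S\ref{ssec:inertia}, it contains the decomposition group, so $D$ splits completely in $M$.

By Proposition \ref{prop:split}, $M \subseteq L\Phi$ for a curve closure $\Phi$. By Lemma \ref{lem:descent}, $\Phi=\overline{F}$ with $F=\Phi \cap K$. The image $J$ of $\Gal(\overline{K}/K\Phi)$ in $A \rtimes \Gamma$ is normal, and $J \cap A=1$ because $M \subseteq L\Phi$. So $J$ centralizes $A$. Since $\Gamma$ acts faithfully on $A$, this forces $J \subseteq A$, and so $J=1$. Therefore $L \subseteq M \subseteq K\overline{F}$, which is (1).
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:patch}} \label{app}

We follow Harbater's patching method \cite{Har87}, in the rigid analytic form of \cite{Liu95, Pop96}. We use rigid GAGA: a finite analytic cover of a projective curve over $k$ is algebraic, and so are the morphisms between such covers (see \cite{FvdP04}).

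Write $G=N \rtimes \Gamma$ with $\Gamma=\Gal(L_0/F)$. Let $g_1,\dots,g_r$ be topological generators of $N$, of finite orders $n_1,\dots,n_r$. Let $Y \rightarrow X$ be the cover of smooth projective $k$-curves corresponding to $L_0/F$.

\subsection{The local covers}

Let $L'=L_0(\mu_{n_1\cdots n_r})$, and choose a nonconstant $u \in L'$ with $L'=F(u)$. Let $Q$ be a place of $L'$ at which $u$ takes a value in $k$. If $\sigma \in \Gal(L'/F)$ fixes $Q$, then $\sigma(u)-u$ vanishes at $Q$. So all but finitely many such places have trivial decomposition group. Consequently, there are distinct closed points $P_1,\dots,P_r$ of $X$ that split completely in $L'$. The residue field $k_i$ of $P_i$ contains $\mu_{n_i}$.

Choose $f \in F$ with a simple zero at each $P_i$. Local rings of rigid analytic curves are henselian. Hence, for small enough $\varepsilon \in k^\times$, the affinoid $\{|f| \leq |\varepsilon|\}$ has one connected component for each zero of $f$, and the component $B_i$ containing $P_i$ has two properties. The function $z=f/\varepsilon$ identifies $B_i$ with the closed unit disc over $k_i$, and $Y \rightarrow X$ has a section $s_i$ over $B_i$, which trivializes the cover there.

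Let $X_0$ be the complement in $X^{\mathrm{an}}$ of the open discs $\{|z|<1\} \subseteq B_i$. Then $X_0,B_1,\dots,B_r$ form an admissible covering, and $C_i=X_0 \cap B_i$ is the circle $|z|=1$. Choose $a \in k^\times$ with $|a|<1$ so small that $1-a/z$ has an $n_i$-th root on $C_i$ for every $i$. Let $W_i \rightarrow B_i$ be the normalization of
$$w^{n_i}=z^{n_i-1}(z-a).$$
This is a cyclic cover, whose group we identify with $\langle g_i \rangle$. It is totally ramified at $z=0$, and it has a section $t_i$ over $C_i$.

\subsection{Gluing}

Let $U \subseteq N$ be an open normal subgroup of $G$. Over $X_0$, take the $G/U$-cover induced from $Y|_{X_0}$ along $\Gamma \rightarrow G/U$. Over $B_i$, take the one induced from $W_i$ along $\langle g_i \rangle \rightarrow G/U$. The sections $s_i$ and $t_i$ trivialize both covers over $C_i$, and we glue by means of these trivializations. By GAGA, the result is a $G/U$-cover $Z_U \rightarrow X$ of smooth projective curves. The choices above do not depend on $U$, so the $Z_U$ form an inverse system. Since $s_i$ is defined on all of $B_i$, we have $Z_U/N=Y$.

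Now extend scalars to a completed algebraic closure of $k$, and let $Y'$ be a connected component of $Y$. The part of $Y'$ above $X_0$ is the complement of finitely many disjoint open discs, so it is connected. View it inside $Z_U$ through the identity coset, and let $Z'$ be the connected component of $Z_U$ containing it.

The absolute Galois group of $k$ permutes the components of $Y$ transitively, and $s_i$ is defined over $k$. So for each $i$, the curve $Y'$ contains one of the discs into which $s_i(B_i)$ decomposes. The part of $W_i$ above the corresponding disc of $B_i$ is connected, because it is totally ramified. It is stable under $g_i$, and its image in $Z_U$ meets $Z'$. Hence $g_i$ stabilizes $Z'$ for every $i$. Therefore $N$ stabilizes $Z'$, and $Z'$ is the full preimage of $Y'$.

Thus $Z_U \rightarrow Y$ is bijective on geometric components. It follows that $Z_U$ is connected and has the same field of constants as $Y$. The union $E_0$ of the function fields of the $Z_U$ is the required solution. \qed

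\end{document}
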